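# Blow-up of arbitrarily small smooth solutions of the ion Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study

$$
n_t+(nv)_x=0,\qquad v_t+vv_x+c^2(\log n)_x=-\phi_x,\qquad -\phi_{xx}+f(\phi)=n. \tag{1}
$$

For $f(\phi)=e^\phi$ this is the Euler–Poisson system for warm ($c>0$) or cold ($c=0$) ions. For $c=0$ and $f(\phi)=1+\phi$ it is the modified Euler–Poisson equation (mEP), whose periodic Cauchy problem was solved locally in time by Tığlay [1]. The basic question after local existence is whether dispersion keeps small smooth perturbations of $(n,v)=(1,0)$ smooth forever. We show that it need not.

### Previous results

Small localized irrotational solutions on $\mathbb R^3$ are global, by Guo and Pausader [2] for warm ions and by Ertzbischoff, Jurja and Widmayer [3] for cold ions. In one dimension, small data are global for the *electron* system, both without pressure [4] and, for localized data, with pressure [5].

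For ions in one dimension, blow-up is known under the following conditions:

- for $c=0$, if $v_0'\le-\sqrt{2n_0}$ somewhere (Liu [6]);
- for $c=0$, if $n_0<1/2$ somewhere and the energy is small enough (Bae, Choi and Kwon [7]);
- for $c>0$, if the amplitude and energy are small and the gradient is large [7].

See also [8, 9], and [10] for (mEP). To my knowledge, no known criterion applies to data that are small in high norms. Global existence near equilibrium is raised as an open problem in [7].

Maspero and Murgante [11] found small solutions of a model quasilinear equation whose Sobolev norms become large, and [12] proves energy transfer for water waves. Whether singularities form is left open in [11].

### New results

Let $T_*$ be the lifespan of the smooth solution. The periods $L_j(c)$, $j\ge1$, are defined in §2.1.

**Theorem 1 (warm ions, periodic).** *Let $f=e^\phi$. Suppose either that $c>0$ lies outside a certain countable set and $j\ge 1$, or that $c=j=1$. For every $N$ there is $C$ such that, for all small $\varepsilon>0$, there are real-analytic $L_j(c)$-periodic data with $\|(n_0-1,v_0)\|_{C^N}\le C\varepsilon$ and*
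$$
C^{-1}\varepsilon^{-2}\log(1/\varepsilon)\le T_*\le C\varepsilon^{-2}\log(1/\varepsilon).
$$
*On $[0,T_*)$ we have $|n-1|+|v|\le C\varepsilon$, while $v_x$ is unbounded below.*

**Theorem 2 (warm ions, on the line).** *Let $f$ and $c$ be as in Theorem 1. For every $N$ and every $p>2$ there are data $(n_0-1,v_0)\in C_c^\infty(\mathbb R)$, arbitrarily small in $W^{N,p}(\mathbb R)$, with $T_*<\infty$.*

**Theorem 3 (cold ions and (mEP), every period).** *Let $c=0$, let $f=e^\phi$ or $f=1+\phi$, and let $L>0$. For small $\varepsilon>0$ there are real-analytic $L$-periodic functions $n_\varepsilon,\psi_\varepsilon$, with $n_\varepsilon$ of mean one and $n_\varepsilon\to1$ in $C^\infty$, such that:*

- *the solution with data $(n_\varepsilon,0)$ is periodic in time;*
- *for all sufficiently small $\eta\ne0$, the solution with data $(n_\varepsilon,\eta\psi_\varepsilon)$ has $T_*\le C_\varepsilon/|\eta|$, and its density is unbounded on $[0,T_*)$.*

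Plane waves are irrotational, so Theorems 1 and 3 give irrotational examples on tori of every dimension.

Theorem 1 needs resonant periods, and its data have mean density $1+O(\varepsilon^2)$. By the scaling $(n,v)\mapsto(\alpha^2n,v)(\alpha t,\alpha x)$, it applies on any given circle near suitable constant densities. Theorem 2 does not settle the case $p=2$.

The paper [1] also asserts that (mEP) is bihamiltonian. We do not use this. Its proof requires the trivector $\int(1-\partial_x^2)^{-1}\theta_1\wedge\theta_1\wedge\theta_2$ to vanish, but on the frequencies $1,2,-3$ this is a nonzero multiple of $\frac12-\frac15$.

### Methods and conventions

For $c>0$, two small waves produce a beat that travels at the characteristic speed and traps characteristics. The idea that two modes generate an effective transport field is due to [11]. We show that the gradient of a perturbation grows at a rate $2\lambda$, while its $L^2$ norm grows at a rate at most $\lambda$. The trap therefore survives until Lax's Riccati mechanism [13] produces a shock.

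For $c=0$ we use Dawson's phase mixing [14], proved for electrons in a prescribed inhomogeneous background in [15]. Here a small standing wave creates the inhomogeneity, and we must control the nonlocal feedback.

We use the standard local theory (see [1, 7]). Smooth data with $n>0$ have a unique maximal smooth solution, which continues while $\|(\log n,v)\|_{W^{1,\infty}}$ stays bounded. Unmarked norms are $L^2$ norms. In §§2–5 we take $c>0$ and $f=e^\phi$.

## 2. A wave pattern that traps characteristics

Replace $x$ by $x-ct$ and put $\rho=\log n$. Then

$$
\rho_t+(v-c)\rho_x+v_x=0,\qquad v_t+(v-c)v_x+c^2\rho_x+\phi_x=0. \tag{2}
$$

Define
$$
L_+=\partial_t+v\partial_x,\quad L_-=\partial_t+(v-2c)\partial_x,\quad r_\pm=v\pm c\rho,\quad y_\pm=n^{-1/2}\partial_xr_\pm .
$$
Direct computation gives $L_\pm r_\pm=-\phi_x$ and

$$
\partial_xr_\pm=2v_x+L_\pm\rho,\qquad L_\pm y_\pm=-\tfrac12n^{1/2}y_\pm^2+n^{-1/2}(n-e^\phi). \tag{3}
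$$

### 2.1. Resonant periods

Let $b(k)=(1+k^2)^{-1}$ and $s(k)=\sqrt{c^2+b(k)}$. The linear waves of (2) are
$$
(1,\pm s(k))\,e^{i(kx-\Omega^\pm_kt)},\qquad \Omega_k^\pm=k(\pm s(k)-c).
$$
Write $g(k)=\Omega^+_k$. For $k>0$ we have $0<g<1/(4c)$, and $g\to0$ at $0$ and $\infty$. For $\omega>0$,

$$
(1+k^2)(\omega-g(k))(\omega+ck+ks(k))=(1+k^2)(\omega^2+2c\omega k)-k^2. \tag{4}
$$

This cubic has a negative root. Hence $g-\omega$ has at most two positive zeros, counted with multiplicity. It follows that $g'>0$ on some interval $(0,k_*)$ and $g'<0$ on $(k_*,\infty)$.

The function $\kappa\mapsto g((j+1)\kappa)-g(j\kappa)$ therefore has exactly one positive zero. This zero is simple, hence analytic in $c$. Denote it by $\kappa$ and set
$$
L_j(c)=2\pi/\kappa,\quad k_1=j\kappa,\quad k_2=(j+1)\kappa,\quad s_l=s(k_l),\quad \omega_0=g(k_1)=g(k_2).
$$
Then $k_1<k_*<k_2$. On $\kappa\mathbb Z$ we have $|g|\le\omega_0$, with equality only at $\pm k_1,\pm k_2$.

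**Lemma 4.** *For all $c$ outside a countable set and all $j$, and also for $c=j=1$, all $k,k'\in\kappa\mathbb Z\setminus\{0\}$ satisfy*

$$
\Omega_k^-\notin\omega_0\mathbb Z,\qquad \Omega_k^--\Omega_{k'}^\sigma\notin\{0,\pm2\omega_0\}\ \text{ if }(k',\sigma)\ne(k,-). \tag{5}
$$

*Proof.* Vieta's formulas for (4) give $k_1k_2>1$. Also
$$|\Omega_k^-|>2c\kappa,\qquad |\Omega_k^--\Omega_{k'}^-|\ge c|k-k'|,\qquad \omega_0<1/(4c).$$
So the second condition holds when $2c^2\ge\sqrt{j(j+1)}$, and $|\Omega_k^-|/\omega_0\to\infty$ as $c\to\infty$. Each of the countably many forbidden relations is thus a nontrivial analytic equation in $c$.

For $c=j=1$ only the first condition remains. Put $h=s_2-1$, so that $\omega_0=2\kappa h$ and $s_1=1+2h$. The definition of $s$ gives
$$
3h^3+9h^2+6h-1=0,\qquad 4\kappa^2=2+3h.
$$
This cubic is irreducible over $\mathbb Q$, by Eisenstein's criterion for its reversal. If $\Omega^-_{\ell\kappa}=m\omega_0$, squaring gives
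$$mh(mh+\ell)(4+2\ell^2+3\ell^2h)-\ell^2=0.$$
Comparing leading and constant coefficients forces $m^2=1$. This contradicts $|\Omega^-_{\ell\kappa}|>2\kappa>\omega_0$. ∎

We assume (5) from now on.

### 2.2. The approximate solution

The *harmonic* $(k,m)$ is $e^{i(kx-m\tau)}$. We call $\pm(k_1,1)$ and $\pm(k_2,1)$ *primary*, and put $\vartheta_l=k_lx-\tau$.

Below, $J\ge 4$ is an integer and $\varepsilon$ is small depending on $J$. In Lemma 5, §3 and §4, **constants do not depend on $J$**. Bars denote quantities formed from $\bar U$.

**Lemma 5.** *There is a function $\bar U=(\bar\rho,\bar v)$ of $(\tau,x)$, periodic in both variables, where $\tau=\omega t$ and $\omega=\omega_0+\varepsilon^2\omega_2+O(\varepsilon^3)$, with the following properties. All expansions may be differentiated.*

1. *$\bar U$ solves (2) up to $O(\varepsilon^J)$, and $\int\bar n$ and $\int\bar v$ are constant in time.*
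2. *$\bar U=\varepsilon U_1+\varepsilon^2U_2+O(\varepsilon^3)$, where $U_1=\sum_{l=1,2}(1,s_l)\cos\vartheta_l$. The term $U_2$ is a cosine polynomial whose harmonics are sums of two primary ones.*
3. *There are $\Gamma>0$ and $Y_\pm=x+\varepsilon Y_{\pm,1}+\varepsilon^2Y_{\pm,2}$, with trigonometric polynomial coefficients and $Y_{\pm,1}$ primary, such that*
$$
\bar L_+Y_+=\varepsilon^2\Gamma\cos\kappa x+O(\varepsilon^3),\qquad \bar L_-Y_-=\mathrm{const}+O(\varepsilon^3).
$$

*Proof.* **The series.** We construct formal series $\sum\varepsilon^iU_i$ and $\sum\varepsilon^i\omega_i$, where $U_i=(\rho_i,v_i)$ is a finite combination of the functions $\cos(kx-m\tau)$. Let $V_i$ be the mean of $v_i$. We give $\rho_2$ mean $\beta$, to be chosen, and the other $\rho_i$ mean zero.

At order $i$ the forcing is a sine polynomial. By (5), the linear operator is invertible on every nonconstant harmonic except the primary ones. There zero is a simple eigenvalue, with eigenvector $(1,s_l)$. The parameters $\omega_{i-1},V_{i-1}$ contribute
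$$(\omega_{i-1}-k_lV_{i-1})(1,s_l)\sin\vartheta_l.$$
Since $k_1\ne k_2$, they can be chosen to meet both solvability conditions. At order two this gives $\omega_1=V_1=0$.

Truncate at order $J$. Then add functions of $\tau$ of size $O_J(\varepsilon^{J+1})$ to make the two integrals constant. This proves 1 and 2.

The mean $\beta\varepsilon^2$ replaces $s(k)$ by $s(ke^{-\beta\varepsilon^2/2})$. So the solvability conditions at order three read
$$
\omega_2=k_lV_2+\tfrac\beta2\big(\omega_0-k_lg'(k_l)\big)+d_l,\qquad l=1,2,
$$
with $d_l$ independent of $\beta$. Since $g'(k_1)>0>g'(k_2)$, we can give $V_2$ any value by choosing $\beta$. This does not affect the nonconstant part of $U_2$.

**The coordinates.** To construct $Y_-$ we divide by $m\omega_0+2ck$. This is nonzero on the primary harmonics and on all nonzero sums of two of them.

For $Y_+$ take $Y_{+,1}=\omega_0^{-1}\sum s_l\sin\vartheta_l$, and let $Y_{+,2}$ remove the $\tau$-dependent terms of second order. With $\langle\cdot\rangle$ the average in $\tau$, the remaining coefficient of $\varepsilon^2$ is
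$$
\langle v_2+v_1\partial_xY_{+,1}\rangle=V_2+\mathrm{const}+\Gamma\cos\kappa x,\qquad 
\Gamma=\hat v+\frac{s_1s_2(k_1+k_2)}{2\omega_0}.
$$
Here $\hat v,\hat n,\hat\phi$ denote the coefficients of $\varepsilon^2\cos\kappa x$ in $\bar v,\bar n,\bar\phi$. Choose $V_2$ to cancel the constant.

**Positivity of $\Gamma$.** Averaging the three equations in $\tau$ gives
$$
\hat v-c\hat n=-\frac{s_1+s_2}2,\qquad 
-c\hat v+\frac{s_1s_2}2+c^2\Big(\hat n-\frac12\Big)+\hat\phi=0,\qquad 
\hat n=\frac{\hat\phi}{b(\kappa)}+\frac{b(k_1)b(k_2)}2 .
$$
Thus $\hat\phi=\frac12(s_1-c)(s_2-c)-s_1s_2>-s_1s_2$. Now use $b(\kappa)\ge b(k_1)=s_1^2-c^2$, $k_l/\omega_0=1/(s_l-c)$ and $c<s_2<s_1$:
$$
\begin{aligned}
\Gamma&>-\frac{cs_1s_2}{s_1^2-c^2}-\frac{s_1+s_2}2+\frac{s_1s_2}2\Big(\frac1{s_1-c}+\frac1{s_2-c}\Big)\\
&=\frac{cs_1s_2}2\Big(\frac1{s_2(s_2-c)}-\frac1{s_1(s_1+c)}\Big)>0.\qquad ∎
\end{aligned}
$$

Put
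$$\lambda=\Gamma\kappa\varepsilon^2,\qquad \mu_+=\lambda\sin\kappa x,\qquad \mu_-=0,\qquad a_\pm=\partial_xY_\pm.$$
Differentiating property 3 gives

$$
\bar L_\pm\log a_\pm=-\bar v_x-\mu_\pm+O(\varepsilon^3). \tag{6}
$$

## 3. The linear estimate

Linearizing the conservative form of the equations at $(\bar n,\bar v)$ gives, for $R=(R_n,R_v)$,

$$
\begin{aligned}
&\partial_tR_n+\partial_x\big((\bar v-c)R_n+\bar nR_v\big)=0,\\
&\partial_tR_v+\partial_x\big((\bar v-c)R_v+c^2R_n/\bar n+(e^{\bar\phi}-\partial_x^2)^{-1}R_n\big)=0 .
\end{aligned} \tag{7}
$$

**Proposition 6.** *Real mean-zero solutions of (7) satisfy $\|R(t)\|\le Ce^{\lambda(t-t')}\|R(t')\|$ for all $t\ge t'$.*

*Proof.* **Step 1: a modified energy.** The functions $D_\pm=R_v\pm cR_n/\bar n$ satisfy, up to $O(\varepsilon^J)D$,
$$
\bar L_\pm D_\pm=-\tfrac12(\partial_x\bar r_\pm)(D_++D_-)-\partial_x(e^{\bar\phi}-\partial_x^2)^{-1}(\bar n\varrho),\qquad \varrho=\frac{D_+-D_-}{2c}.
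$$
Write this as $D_t=AD$, and put $\mathscr DB=\partial_tB+BA+A^*B$. Then $\frac d{dt}\langle BD,D\rangle=\langle(\mathscr DB)D,D\rangle$.

Let $\Psi^d$ be the class of finite sums of harmonics times $2\times2$ Fourier multipliers whose $i$-th differences are $O((1+|k|)^{d-i})$. The Taylor coefficients of $A$ in $\varepsilon$ satisfy
$$A_0\in\operatorname{diag}(0,2c\partial_x)+\Psi^{-1},\qquad A_i\in-v_i\partial_x+\Psi^0\quad(i=1,2).$$
A multiplier in $I+\Psi^{-2}$ conjugates $A_0$ to $\operatorname{diag}(-i\Omega_k^\pm)$. The flow of $A_0$ conserves
$$\langle B_0D,D\rangle:=\|D\|^2+2\langle b(-i\partial_x)\varrho,\varrho\rangle,\qquad B_0\in I+\Psi^{-2}.$$

By (3) and (6), the weights $m_\pm=\bar n/a_\pm$ satisfy
$$\bar L_\pm m_\pm+(\bar v_x-\partial_x\bar r_\pm)m_\pm=\mu_\pm+O(\varepsilon^3).$$
Hence $B=B_0+\operatorname{diag}(m_\pm-1)$ satisfies, in $L^2$ operator norm,
$$
\mathscr DB=\operatorname{diag}(\mu_\pm)+\varepsilon G_1+\varepsilon^2G_2+O(\varepsilon^3).
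$$
Each $G_i$ is an off-diagonal element of $\Psi^0$ plus an element of $\Psi^{-1}$. The operator $G_1$ contains only primary harmonics.

To remove $G_1$ we solve $\omega_0\partial_\tau C_1+C_1A_0+A_0^*C_1=-G_1$ in the eigenbasis of $A_0$. With $\nu(k)=ks(k)$, the divisors are
$$
\sigma\nu(k+\ell)-\sigma'\nu(k)-\nu(\ell),\qquad \ell\in\{\pm k_1,\pm k_2\},\quad \sigma,\sigma'=\pm. \tag{8}
$$
The odd function $\nu$ is increasing, and strictly subadditive on $(0,\infty)$. So (8) is nonzero unless $k=0$ or $k+\ell=0$. We omit those finitely many entries. As $|k|\to\infty$, the diagonal divisors tend to $\ell(\sigma c-s(\ell))\ne0$, and the off-diagonal ones grow like $2c|k|$. Thus $C_1\in\Psi^{-1}$.

Since $R$ has mean zero, the mean of $D$ is $O(\varepsilon\|R\|)$. The omitted entries of $\varepsilon G_1$ therefore contribute $O(\varepsilon^2\|R\|\|R\|_{H^{-1}})$.

Next, $C_1A_1+A_1^*C_1\in\Psi^{-1}$, because its leading part is a commutator with the scalar operator $v_1\partial_x$. Dividing by the off-diagonal divisors at large $|k|$ gives $C_2\in\Psi^{-1}$ that removes $G_2$ modulo $\Psi^{-1}$. All terms of order $\varepsilon^3$ are bounded on $L^2$, since $C_1$ and $C_2$ gain a derivative.

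Consequently $\mathcal E=\operatorname{Re}\langle(B+\varepsilon C_1+\varepsilon^2C_2)D,D\rangle$ satisfies $\mathcal E\asymp\|R\|^2$ and $\mathcal E\ge(1-C\varepsilon)\|D\|^2$, and

$$
\dot{\mathcal E}\le(\lambda+C\varepsilon^3)\mathcal E+C\varepsilon^2\|R\|\,\|R\|_{H^{-1}}. \tag{9}
$$

**Step 2: a fixed Fourier mode.** Write $R=\sum z_\alpha e^{ikx}(1,\sigma s(k))$, with $\alpha=(k,\sigma)$ and $k\ne0$. Up to $O_\alpha(\varepsilon^3\|R\|)$, the quantity $\dot z_\alpha+i\Omega_\alpha z_\alpha$ is a finite sum of terms
$$i\varepsilon^p\,a\,e^{-im\tau}z_{\alpha'},\qquad p=1,2.$$
Here $(k-k',m)$ is a sum of $p$ primary harmonics. The coefficient $a$ is real, because $U_1$ and $U_2$ are cosine polynomials.

If $\Delta=\Omega_\alpha-\Omega_{\alpha'}-m\omega_0\ne0$, we remove the term by subtracting $\varepsilon^p(a/\Delta)e^{-im\tau}z_{\alpha'}$ from $z_\alpha$. The new terms have higher order and the same form. By (8), all terms with $p=1$ can be removed.

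For $p=2$ we have $m\in\{0,\pm2\}$, and $|k-k'|\le\kappa$ if $m=0$. By (5) and the shape of $g$, a term has $\Delta=0$ in only two cases. Either $\alpha'=\alpha$ and $m=0$, or both indices are among the four main modes $(\pm k_l,+)$.

Call the corrected variables $\tilde z_\alpha=z_\alpha+O_\alpha(\varepsilon\|R\|)$. For a mode that is not main, $\frac d{dt}|\tilde z_\alpha|=O_\alpha(\varepsilon^3\|R\|)$. For the main modes, $w=(e^{i\tau}\tilde z_{(k_l,+)})_{l=1,2}$ satisfies
$$
\dot w=i\varepsilon^2(Hw+H'\overline w)+O(\varepsilon^3\|R\|),
$$
where $H,H'$ are constant real matrices and $\overline w$ is the complex conjugate.

This computation also applies to $\varepsilon^{-1}\partial_\tau(\bar n,\bar v)$ and $\varepsilon^{-1}\partial_x(\bar n,\bar v)$, which have mean zero and solve (7) up to $O(\varepsilon^3)$. For these two functions $w$ is periodic, and equals $-\frac i2(1,1)+O(\varepsilon)$ and $\frac i2(k_1,k_2)+O(\varepsilon)$ respectively. Integrating over a period and letting $\varepsilon\to0$ gives $H=H'$. So for every solution,
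$$\operatorname{Re}\dot w=O(\varepsilon^3\|R\|),\qquad \operatorname{Im}\dot w=2\varepsilon^2H\operatorname{Re}w+O(\varepsilon^3\|R\|).$$

**Step 3: conclusion.** Fix $\Theta$ and $K_0$, and let $0\le\varepsilon^2(t-t')\le\Theta$. By (9), $\|R(t)\|\le C_\Theta\|R(t')\|$. Apply Step 2 to the modes $|k|\le K_0$. For $\varepsilon$ small depending on $\Theta$ and $K_0$, we obtain
$$
\|R(t)\|_{H^{-1}}\le K_0^{-1}\|R(t)\|+C_{K_0}\big(1+\varepsilon^2(t-t')\big)\|R(t')\|.
$$
Insert this in (9), with $K_0$ large and fixed. We get $\|R(t)\|\le C'e^{3\lambda(t-t')/4}\|R(t')\|$, with $C'$ independent of $\Theta$. Choose $\Theta$ so that $C'\le e^{\Gamma\kappa\Theta/4}$, and iterate. ∎

## 4. Proof of Theorem 1

Let $Q\ge5N$ be a large integer. Put $\eta=\varepsilon^Q$, $J=Q+7$ and $x_*=\pi/(2\kappa)$. Choose $K\in\kappa\mathbb N$ with $K\asymp\varepsilon^{-5}$. The data are
$$
n_0=\bar n(0),\qquad v_0=\bar v(0)-\eta K^{-1}\sin K(x-x_*).
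$$
They are analytic and within $O(\varepsilon)$ of $(1,0)$ in $C^N$. The difference $R=(n-\bar n,v-\bar v)$ has mean zero. Define
$$
\delta=\|R\|_\infty,\qquad P_\pm=\bar n\,a_\pm^{-2}(y_\pm-\bar y_\pm),\qquad \Pi=\max_\pm\|P_\pm\|_\infty .
$$

**Basic estimates.** Suppose that $\delta\le\varepsilon^3$ up to a time $t\le\varepsilon^{-3}$. The maximum principle gives $\|\phi-\bar\phi\|_{W^{2,\infty}}\le C\delta$. Subtract the Riccati equations (3) for $y_\pm$ and $\bar y_\pm$, and use (6):

$$
L_\pm P_\pm=\big(2\mu_\pm+O(\varepsilon^3)\big)P_\pm-\big(\tfrac12+O(\varepsilon)\big)P_\pm^2+O(\delta+\varepsilon^J). \tag{10}
$$

We have $\|R\|_{W^{1,\infty}}\le C(\Pi+\delta)$, so interpolation gives

$$
\delta\le C\|R\|^{2/3}\Pi^{1/3}+C\|R\|. \tag{11}
$$

The function $R$ solves (7) with a mean-zero forcing of norm at most $C(\Pi+\delta)\|R\|+C\varepsilon^J$. Proposition 6 and Gronwall's inequality give

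$$
\|R(t)\|\le C\varepsilon^5\eta\,\exp\Big(\lambda t+C\int_0^t\Pi\Big). \tag{12}
$$

Let $x(t)$ be the $L_+$-characteristic starting at $x_*$. Along it, $\dot Y_+=\varepsilon^2\Gamma\cos\kappa Y_++O(\varepsilon^3)$. Since $x_*$ is an attracting zero of $\cos\kappa x$, we get $|x(t)-x_*|\le C\varepsilon$. Thus $\mu_+=\lambda+O(\varepsilon^3)$ along this curve. Put $Z(t)=-P_+(t,x(t))$. Both $Z(0)$ and $\Pi(0)$ equal $(1+O(\varepsilon))\eta$.

**Exponential growth.** Define $T_1$ by $\eta e^{2\lambda T_1}=\varepsilon^3$. As long as $t\le T_1$, $\Pi\le2\eta e^{2\lambda t}$ and $\delta\le\varepsilon^3$, we have $\int\Pi\le C\varepsilon$. Then (11) and (12) give
$$
\delta\le C\varepsilon^{10/3}\eta e^{4\lambda t/3}\le\varepsilon^7 .
$$
So (10) reads $L_\pm P_\pm=2\mu_\pm P_\pm+O(\varepsilon^3\eta e^{2\lambda t})$. Since $\varepsilon^3T_1\to0$, both $\Pi$ and $Z$ equal $(1+o(1))\eta e^{2\lambda t}$. By continuity, $T_*>T_1$ and $Z(T_1)\ge\varepsilon^3/2$.

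**The trap persists.** Put $T_2=T_1+\lambda^{-1}\log(1/\varepsilon)$. Suppose that $T_1\le T'\le T_2$, that $T'<T_*$, and that $\delta\le\varepsilon^6$ on $[0,T']$.

By (10), there is $C_0$ such that $L_\pm P_\pm\le-P_\pm^2/4$ wherever $|P_\pm|\ge C_0\varepsilon^2$. Since $P_\pm$ stays finite until $T'$, this implies
$$
-C_0\varepsilon^2-\frac4{T'-t}\le P_\pm\le C_0\varepsilon^2 .
$$
Combined with the bound on $[0,T_1]$, this gives $\int_0^{T'-1}\Pi\le C\log(1/\varepsilon)$, with $C$ independent of $Q$.

On $[0,T'-1]$ we now have $\Pi\le5$ and, by (12), $\|R\|\le\eta^{1/2}\varepsilon^{-C}$. For $Q$ large, (11) gives $\delta\le\varepsilon^7$ there. On $[T'-1,T']$, the equations $L_\pm(r_\pm-\bar r_\pm)=O(\delta+\varepsilon^J)$ give $\delta\le C\varepsilon^7$. By continuity, $\delta\le\varepsilon^6$ on $[0,\min(T_*,T_2))$.

**Blow-up.** For $T_1\le t<\min(T_*,T_2)$, equation (10) gives
$$\dot Z\ge\tfrac32\lambda Z+\tfrac14Z^2.$$
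This forces blow-up within time $\frac2{3\lambda}\log(C/\varepsilon)<T_2-T_1$. Hence $T_1<T_*<T_2$.

On $[0,T_*)$ the functions $\rho,v$ are $O(\varepsilon)$, and $y_\pm\le C\varepsilon$. By the continuation criterion one of $y_\pm$ is unbounded below, and so is $v_x$. ∎

## 5. Proof of Theorem 2

On the line, solutions conserve the energy (see [7])
$$
E=\int\Big[\tfrac12nv^2+c^2(n\log n-n+1)+\tfrac12\phi_x^2+(\phi-1)e^\phi+1\Big]dx\ \ge\ \tfrac12\|\phi_x\|^2.
$$
The following lemma replaces finite speed of propagation. Primes label a second solution.

**Lemma 7.** *There are constants $\delta_0,\alpha,C_1>0$ with the following property. Let $U$ solve (2) on $[0,t_0]\times\mathbb R$, with $|\rho|,|v|,|\phi|,|\phi_x|\le\delta_0$ and $|\partial_xr_\pm|\le2$. Let $U'$ be an $H^\infty$ solution with energy $E$, and put $V=C_1(1+\sqrt E)$. Suppose that $|r'_\pm-r_\pm|\le\mu$ at $t=0$ for $|x|\le\ell$, where $\mu e^{C_1t_0}\le\delta_0$ and $\ell\ge Vt_0+2$. Then*
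$$
|r'_\pm-r_\pm|\le B:=\mu e^{C_1t}+\delta_0e^{-\alpha d}\qquad\text{wherever } d:=\ell-Vt-|x|\ge0 .
$$
*Moreover $|\phi'-\phi|\le CB$ wherever $d\ge1$.*

*Proof.* Assume the bound up to some time. We show that it is then strict. For $\delta_0$ small, it gives $\frac12\le n'\le2$ and $|v'|\le1$ on $\{d\ge0\}$.

The function $\frac12(\phi'_x)^2-e^{\phi'}$ tends to $-1$ at infinity and has derivative $-n'\phi'_x$. It is negative at its critical points, hence everywhere. So $|\phi'_x|\le\sqrt2e^{\phi'/2}$, and $e^{-\phi'/2}$ is 1-Lipschitz.

It follows that $\phi'\ge-6$ on $\{d\ge0\}$. Otherwise there would be a unit interval on which $|\phi'_x|\le\sqrt2/19$ and $\phi'_{xx}\le-1/4$, which is impossible.

For an upper bound at a point $x_0$, put $r=\min(d,1)$ and compare with the supersolution $\log\big(10r^2/(r^2-(x-x_0)^2)^2\big)$. This gives $e^{\phi'}\le10/r^2$. The energy bound then gives $\phi'\le3+\sqrt{2E}$ on $\{d\geq 0\}$. Therefore, for $0<d\le1$,
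$$
|\phi'_x-\phi_x|\le h(d):=C\min(1/d,e^{\sqrt E}),\qquad \int_0^1h\le C(1+\sqrt E).
$$

On $\{d\ge1\}$ the difference $\psi=\phi'-\phi$ is bounded and solves $-\psi_{xx}+a\psi=n'-n$, with $e^{-6}\le a\le10$. Take $\alpha^2=e^{-6}/2$. Comparison with $C(\mu e^{C_1t}+e^{-\alpha(\ell-Vt)}\cosh\alpha x)$ gives $|\psi|\le CB$, and hence $|\psi_x|\le CB$.

Thus $|L'_\pm(r'_\pm-r_\pm)|\le CB+\mathbf 1_{d\le1}h(d)$, with $C$ independent of $C_1$. For $C_1$ large, $\dot d\le-V/2$ along characteristics. Integrating,
$$
|r'_\pm-r_\pm|\le\mu+\frac{C\mu}{C_1}(e^{C_1t}-1)+\frac C{C_1}e^{-\alpha d}.
$$
This is less than $B$ for $C_1$ large. ∎

Let $U$ be the periodic solution of §4. Let $t_0$ be the first time at which $\min y_\pm=-1$, and put $\ell=\varepsilon^{-2}\log^3(1/\varepsilon)$.

Multiply $(\rho_0,v_0)$ by a smooth cutoff equal to $1$ on $[-\ell,\ell]$ and supported in $[-\ell-1,\ell+1]$. The new data have $W^{N,p}$ norm $O(\varepsilon\ell^{1/p})$, which tends to zero because $p>2$. Their energy is $O(\log^3(1/\varepsilon))$, so $Vt_0=o(\ell)$.

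Suppose that the new solution $U'$ is global. By Lemma 7 with $\mu=0$, the triples $(\rho',v',\phi')$ and $(\rho,v,\phi)$ differ by $O(e^{-\alpha\ell/3})$ for $t\le t_0$ and $|x|\le\ell/2$.

Along a characteristic, the pair $(x,y_\pm)$ solves an ODE by (3). For $U$ this ODE is uniformly Lipschitz when $|y_\pm|\le2$. Since $t_0=o(\ell)$, Gronwall's inequality gives $y'_\pm\le-1/2$, for one choice of sign, at a point $(t_0,x_0)$ with $|x_0|=o(\ell)$.

Apply Lemma 7 again on $[t_0,t_0+7]$, with $U=0$, $\mu=C\varepsilon$ and $\ell/2$ in place of $\ell$. Along the characteristic from $(t_0,x_0)$ we get $\rho',\phi'=O(\varepsilon)$. Hence $\dot y'_\pm\le-(y'_\pm)^2/3$, and $y'_\pm$ blows up by time $t_0+6$. This is a contradiction. ∎

## 6. Proof of Theorem 3

Now $c=0$. The notation is independent of §§2–5.

Fix a large $\kappa\in(2\pi/L)\mathbb N$. We consider $2\pi/\kappa$-periodic solutions with $n$ even and of mean one, and $v$ odd. Define $X(t,a)=a+\xi(t,a)$ by $\int_0^Xn\,dx=a$. Then $\xi$ is odd and periodic, $X_a>0$, and

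$$
\ddot\xi=F(\xi):=-\phi_x(X)=-\xi-G(X),\qquad G(x)=\int_0^x(f(\phi)-1). \tag{13}
$$

The functions $w=X_a=1/n(X)$ and $\Phi=\phi(X)$ satisfy

$$
-\partial_a(\Phi_a/w)+wf(\Phi)=1,\qquad F=-\Phi_a/w,\qquad \ddot w+f(\Phi)w=1. \tag{14}
$$

The maximum principle gives $f(\phi)>0$, and $f(\phi)$ has mean one. So $\|\phi_{xx}\|_{L^1}\le C$, and $\phi,\phi_x$ are bounded.

By (14) and its $a$-derivative, $w,\dot w,w_a$ are bounded on finite time intervals. Thus $T_*<\infty$ forces $n$ to be unbounded. Also $w$ and $\ddot w$ are uniformly bounded in $L^1$. Interpolating in time,

$$
\|(\xi,\dot\xi)(t)\|_{W^{1,1}}\le C\qquad(1\le t<T_*). \tag{15}
$$

We shall contradict this bound.

Equation (13) conserves
$$H=\tfrac12\|\dot\xi\|^2+\int\Big(n\phi-\tfrac12\phi_x^2-\int_0^\phi f\Big)dx.$$
Indeed, the last integral is stationary in $\phi$, so its $L^2$ gradient in $\xi$ is $-F$.

### 6.1. Standing waves

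Let $\mathcal A^r$ be the space of series $\sum\hat u_{ml}e^{i(m\tau+l\kappa a)}$ with $\sum(1+|l|)^re^{|l|}|\hat u_{ml}|<\infty$. Apply the implicit function theorem to the first equation of (14), as a map into $\mathcal A^{-1}$, and use $\partial_aF=1-wf(\Phi)$. This shows that $F:\mathcal A^1\to\mathcal A^1$ is analytic near $0$. Its derivative is
$$F'(0)\sin l\kappa a=-\nu_l^2\sin l\kappa a,\qquad \nu_l=l\kappa/\sqrt{1+l^2\kappa^2}.$$

Consider $\omega^2\xi_{\tau\tau}=F(\xi)$, for $\xi$ even in $\tau$ and odd in $a$, with $\xi,\xi_{\tau\tau}\in\mathcal A^1$. The symbol $\nu_l^2-m^2\nu_1^2$ ($l\ge1$, $m\ge0$) vanishes only for $l=m=1$. Elsewhere its modulus is comparable to $1+m^2$. The Crandall–Rabinowitz theorem on bifurcation from a simple eigenvalue [16] gives an analytic family of solutions
$$
\bar\xi=\varepsilon\cos\omega t\,\sin\kappa a+O(\varepsilon^2),\qquad \omega=\nu_1+O(\varepsilon),\qquad T=2\pi/\omega .
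$$
Their velocity vanishes at $t=0$. Let $n_\varepsilon$ be the density at that time.

Put $q=f(\bar\Phi)$. For each $a$, Hill's equation $\ddot y+q(t,a)y=0$ has a monodromy matrix $M_0(a)$. Its eigenvalues are nonreal and equal $e^{\pm iT\Omega(a)}$, with $\Omega$ smooth and close to $1$.

**Lemma 8.** *For small $\varepsilon>0$, the function $\Omega$ is not constant.*

*Proof.* By (14), $\bar\Phi=\varepsilon\gamma\cos\omega t+O(\varepsilon^2)$, where $\gamma=-\kappa(1+\kappa^2)^{-1}\cos\kappa a$. Averaging $\bar\Phi_a=-(1+\bar\xi_a)\bar\xi_{tt}$ in time gives $\langle\bar\Phi\rangle=\frac12\langle\bar\xi_t^2\rangle+\mathrm{const}$.

Substitute $y=e^{i\Omega t}\sum y_me^{im\omega t}$ with $y_0=1$. Then $y_{\pm1}=\varepsilon\gamma/(2\omega(\omega\pm2))+O(\varepsilon^2)$. The equation for $m=0$ gives
$$
\Omega^2=\mathrm{const}+\varepsilon^2\Big[\frac{\nu_1^2}4\sin^2\kappa a+\Big(\frac{f''(0)}4-\frac1{2(4-\nu_1^2)}\Big)\gamma^2\Big]+O(\varepsilon^3).
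$$
Since $f''(0)\le1$, the coefficient of $\cos^2\kappa a$ in the bracket is less than $\nu_1^2/4$. So the bracket is not constant. ∎

### 6.2. Expansion of the force

The next lemma needs no upper bound on the density, so it applies up to the blow-up time.

**Lemma 9.** *Let $\xi=\bar\xi(t)+u$ be smooth and odd, with $X_a>0$ and $h=\|u\|_\infty$ small. Then*
$$F(\xi)-F(\bar\xi)=F_1u+F_2(u,u)+F_3,\qquad F_1=-q+\mathcal K,$$
*where $\mathcal K$ is linear, $F_2$ is symmetric bilinear, and for $p=2,4$,*
$$
\|\mathcal Ku\|_p\le C\|u\|_{W^{-2,p}},\qquad \|F_2(u,u)\|_p\le C\|u\|_{2p}^2,\qquad \|F_3\|_p\le Ch^2\|u\|_p .
$$
*The maps $F_1$ and $F_2$ are norm-continuous in $(\varepsilon,t)$.*

*Proof.* We have $\int\chi n\,dx=\int\chi(X)\,da$. Define distributions $n_i$ by
$$\langle n_i,\chi\rangle=\frac1{i!}\int\chi^{(i)}(\bar X)u^i\,da.$$
For $0\le\theta<1$ we have $\partial_a(\bar X+\theta u)\ge(1-\theta)/2$. So composition with $\bar X+\theta u$ has norm at most $C(1-\theta)^{-1/p'}$ on $L^{p'}$, which is integrable in $\theta$. Taylor's formula gives
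$$
\Big\|n-\bar n-\sum_{1\le i<r}n_i\Big\|_{W^{-r,p}}\le Ch^{r-1}\|u\|_p,\qquad r=1,2,3.
$$

Put
$$\mathcal L=f'(\bar\phi)-\partial_x^2,\qquad \phi_1=\mathcal L^{-1}n_1,\qquad \phi_2=\mathcal L^{-1}\big(n_2-\tfrac12f''(\bar\phi)\phi_1^2\big).$$
The inverse function theorem and uniqueness for the Poisson equation give $\|\phi-\bar\phi\|_{W^{1,p}}\le C\|u\|_p$. Expanding $f$ then gives, successively,
$$
\|\phi-\bar\phi-\phi_1\|_p\le Ch\|u\|_p,\qquad \|\phi-\bar\phi-\phi_1-\phi_2\|_{W^{-1,p}}\le Ch^2\|u\|_p .
$$
Let $G_1$ and $G_2$ be the odd primitives of $f'(\bar\phi)\phi_1$ and of $f'(\bar\phi)\phi_2+\frac12f''(\bar\phi)\phi_1^2$. Then $g=G-\bar G$ satisfies
$$\Big\|g-\sum_{1\le i<r}G_i\Big\|_{W^{3-r,p}}\le Ch^{r-1}\|u\|_p,\qquad r=1,2,3.$$
Also,
$$|g(X)-g(\bar X)-g'(\bar X)u|\le h\int_{|x-\bar X|\le h}|g''|\,dx,$$
and the right side has $L^p$ norm at most $Ch^2\|g''\|_p$. By (13), the estimates hold with
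$$
\mathcal Ku=-G_1(\bar X),\qquad F_2(u,u)=-\tfrac12\bar G''(\bar X)u^2-G_1'(\bar X)u-G_2(\bar X).
$$
Every nonlocal operator here gains at least one derivative, which gives the norm continuity. ∎

### 6.3. The linearized flow

Let $\mathcal H^p$ be the space of pairs of odd $L^p$ functions, and put $\bar Z=(\bar\xi,\bar\xi_t)$. Let $S(t)$ be the propagator of $\ddot u=F_1u$, and put $M=S(T)$. Since $F$ is a gradient, $S(t)$ preserves
$$\Sigma\big((u,\dot u),(u',\dot u')\big)=\int(u\dot u'-\dot uu')\,da.$$

At $\varepsilon=0$, the spectrum of $M$ on $\mathcal H^2$ and on $\mathcal H^4$ consists of the double eigenvalue $1$ and the points $e^{\pm i\alpha_l}$, $2\le l\le\infty$. Here
$$
\alpha_l=2\pi(\nu_l/\nu_1-1)=\pi\kappa^{-2}(1-l^{-2})+O(\kappa^{-4}).
$$
For large $\kappa$ these numbers lie in $[0.7,1.1]\,\pi\kappa^{-2}$. Hence

$$
\text{all sums }\pm\alpha_l\pm\alpha_{l'}\pm\alpha_{l''}\text{ stay a positive distance from }2\pi\mathbb Z. \tag{16}
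$$

Fix $\varepsilon$ small, so that the spectrum of $M$ stays close to this set. Constants may now depend on $\varepsilon$.

Let $\Pi$ be the Riesz projection onto the part of the spectrum away from $1$. Its kernel is two-dimensional, lies in $\mathcal H^4$, and is $\Sigma$-orthogonal to its range. Put $B=T^{-1}\log M$. Then $\mathcal P(t)=S(t)e^{-tB}$ is $T$-periodic, $C^1$, and invertible on both spaces.

At $\varepsilon=0$, the invariant Hermitian form $i\Sigma(W,\overline W)$ is uniformly definite on each of the two spectral subspaces belonging to $\{e^{i\alpha_l}\}$ and $\{e^{-i\alpha_l}\}$. Definiteness persists for small $\varepsilon$ (Krein's argument). Therefore

$$
\sup_{t\in\mathbb R}\|e^{tB}\Pi\|_{\mathcal H^2\to\mathcal H^2}<\infty. \tag{17}
$$

We next construct a phase-mixing solution by Cook's method. By Lemma 8 there is a smooth, odd, nonzero complex vector function $Y_0$, supported where $\Omega'\ne0$, with $M_0Y_0=e^{iT\Omega}Y_0$. Put $Y_j=e^{ijT\Omega}Y_0$. Integration by parts gives

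$$
\|Y_j\|_{H^{-2}}\le Cj^{-2},\qquad |\Sigma(W,Y_j)|\le Cj^{-1}\|W\|_{W^{1,1}}. \tag{18}
$$

Duhamel's formula and the bound on $\mathcal K$ give $\|MY_j-Y_{j+1}\|\le Cj^{-2}$. By (17), the limit $Y=\lim M^{-j}\Pi Y_j$ exists. Since $I-\Pi$ has finite rank and $Y_j\rightharpoonup0$,

$$
\|M^jY-Y_j\|\to0. \tag{19}
$$

The first component of $Y_0$ is nonzero, because $M_0$ is real and its eigenvalues are not. After shifting the index $j$, we may therefore assume that the first component of $Y$ is nonzero. Choose $\Psi=(0,\sin l\kappa a)$ with
$$\Sigma(\Pi\Psi,Y)=\Sigma(\Psi,Y)\ne0.$$
Let $\psi_\varepsilon$ be the function $\sin l\kappa a$ expressed in the variable $x=\bar X(0,a)$.

### 6.4. The nonlinear solution

Let $Z=(\xi,\dot\xi)$ have initial value $\bar Z(0)+\eta\Psi$. We take $\eta>0$; the other sign is identical. Fix $\Lambda>0$ and suppose that $T_*>\Lambda/\eta$. We claim that, for small $\eta$, there is a function $\sigma(t)$ such that $W=Z(t)-\bar Z(\sigma(t))$ satisfies

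$$
\|W(jT)-\eta M^j\Pi\Psi\|\le C_\Lambda\eta^{4/3}\qquad(0\le jT\le\Lambda/\eta). \tag{20}
$$

We argue by continuity, assuming $\|W\|\le C_0\eta$ for a large fixed $C_0$.

**Choice of $\sigma$.** Put $e_0=\bar Z_t(0)$. Then $Me_0=e_0$, so $Be_0=0$ and $\mathcal P(\sigma)e_0=\bar Z_t(\sigma)$.

Since $dH(\bar Z)=\Sigma(\bar Z_t,\cdot)$, the nonzero functional $h_0=\Sigma(e_0,\cdot)$ satisfies $dH(\bar Z(\sigma))S(\sigma)=h_0$. In particular $h_0M=h_0$. Therefore
$$h_0B=0,\qquad h_0\Pi=0,\qquad dH(\bar Z(\sigma))\mathcal P(\sigma)=h_0.$$
Choose $e_1\in\ker\Pi$ with $h_0e_1=1$. As $h_0e_0=0$, the vectors $e_0,e_1$ span $\ker\Pi$.

The implicit function theorem gives $\sigma(t)$ for which the $e_0$-component of $\mathcal P(\sigma)^{-1}W$ vanishes:
$$
\hat W:=\mathcal P(\sigma)^{-1}W=\beta e_1+\zeta,\qquad \zeta\in\operatorname{Ran}\Pi .
$$
Initially $\sigma(0)=O(\eta)$ and $\zeta(0)=\eta\Pi\Psi+O(\eta^2)$. Because $\bar\xi_t(0)=0$, we have $H(Z)-H(\bar Z)=O(\eta^2)$. Conservation of $H$ and Lemma 9 give $\beta=dH(\bar Z(\sigma))W=O(\eta^2)$.

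**Higher norms.** Let $u$ be the first component of $W$. Since $X_a>0$, we have $u_a\ge-2$. As $u$ is odd, this implies $\|u\|_\infty^3\le16\|u\|^2$. So
$$\|u\|_\infty\le C\eta^{2/3},\qquad \|u\|_4\le C\eta^{5/6}.$$
By Lemma 9, $\mathcal R=(0,F_2(u,u)+F_3)$ satisfies $\|\mathcal R\|\le C\eta^{5/3}$ and $\|\mathcal R\|_4\le C\eta^{3/2}$. The equation for $\hat W$ is
$$
\partial_t\hat W=B\hat W+\mathcal P^{-1}\mathcal R+(1-\dot\sigma)\big(e_0-(\partial_\sigma\mathcal P^{-1})W\big).
$$
Its $e_0$-component gives $|\dot\sigma-1|\le C\eta^{5/3}$.

For fixed $t$, consider $t'\mapsto\xi(t')-\bar\xi(\sigma(t)+t'-t)$ on $[\max(0,t-1),t]$. This function is $O(\eta^{5/6})$ in $L^4$. So is its second derivative, by Lemma 9. We bound its first derivative by interpolation if $t\ge1$, and from the initial data if $t\le1$. Hence $\|W\|_4+\|\zeta\|_4\le C\eta^{5/6}$.

**Removing the quadratic term.** Applying $\Pi$ to the equation, we obtain both
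$$
\dot\zeta=B\zeta+\mathcal Q_\sigma(\zeta,\zeta)+O_{L^2}(\eta^{7/3})\qquad\text{and}\qquad \dot\zeta=B\zeta+O_{L^4}(\eta^{3/2}).
$$
Here $\mathcal Q_\sigma$ is induced by $F_2$. It is a continuous $T$-periodic family of bounded bilinear maps $\Pi\mathcal H^4\times\Pi\mathcal H^4\to\Pi\mathcal H^2$.

On the Banach space of such maps define
$$\mathcal B\mathcal N=\mathcal N(B\cdot,\cdot)+\mathcal N(\cdot,B\cdot)-B\mathcal N.$$
This is a sum of three commuting operators, so its spectrum lies in the sum of their spectra. By (16), $e^{T\mathcal B}-I$ is invertible. Hence $\partial_\sigma\mathcal N+\mathcal B\mathcal N=\mathcal Q$ has a $T$-periodic solution $\mathcal N_\sigma$.

The function $\tilde\zeta=\zeta-\mathcal N_\sigma(\zeta,\zeta)$ satisfies
$$
\|\tilde\zeta-\zeta\|\le C\eta^{5/3},\qquad \|\partial_t\tilde\zeta-B\tilde\zeta\|\le C\eta^{7/3}.
$$
By (17), $\zeta=\eta e^{tB}\Pi\Psi+O_\Lambda(\eta^{4/3})$ for $t\le\Lambda/\eta$. This closes the continuity argument. Since $\sigma(jT)=jT+O_\Lambda(\eta^{2/3})$ and $\mathcal P(jT)=I$, it also proves (20).

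**Conclusion.** Take $j=\lfloor\Lambda/(\eta T)\rfloor$. By (19), (20) and the invariance of $\Sigma$,
$$
\Sigma(W(jT),Y_j)=\eta\,\Sigma(\Psi,Y)+o(\eta)\qquad(\eta\to0).
$$
By (15) and (18), the left side has modulus at most $C\eta/\Lambda$, with $C$ independent of $\Lambda$. For $\Lambda>C/|\Sigma(\Psi,Y)|$ and all small $\eta$, this is a contradiction. Thus $T_*\le\Lambda/\eta$. ∎
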